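\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{adef}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\OO}{\mathcal O}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lqs}{\leqslant}
\newcommand{\gqs}{\geqslant}

\begin{document}

\title{Short rivers and Pell's equation over $\F_q[T]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Class number formulas for a positive discriminant $D$ give only the product of
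the class number and the regulator. Hooley's conjectures on separating the two
come from a prediction of how often $t^2-Du^2$ is small when $t$ is a given power
of $D$. Over the integers this prediction is confirmed only for small powers.
We treat every power over the polynomial ring $\F_q[T]$, with $q$ odd, fixed and
large in terms of the exponents involved. The main result is an asymptotic
formula, with a power saving, for the number of $D$ such that
$|t^2-Du^2|\lqs |D|^{\eta}$ has a coprime solution with $|t|=|D|^{\theta}$. Here
$\eta$ may be arbitrarily small and $\theta$ arbitrarily large. Consequently the
degrees of the partial quotients of $\sqrt D$ follow the Gauss--Kuzmin law at any
depth proportional to $\deg D$. For Pell's equation itself we obtain Hooley's
exponent $1/2$, up to an error that tends to $0$ as $q$ grows, and give
applications to class numbers.
\end{abstract}

\section{Introduction}

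Let $D>0$ be a non-square integer. Conway's topograph \cite{con} of the form
$x^2-Dy^2$ has a periodic river, and the regions on its banks carry the small
values $t^2-Du^2$. The label $1$ first comes back at the fundamental solution
$\varepsilon_D=t+u\sqrt D$ of Pell's equation. The class number formulas of
Dirichlet, of Duke, Imamo\=glu and T\'oth \cite{dit}, and the topograph formulas
of O'Sullivan \cite{os}, all involve the class number multiplied by the
logarithm of such a unit. To learn about the class number alone we must know how
soon small labels return to the river.

Hooley \cite{hoo} made a precise prediction. Let $E_\theta(X)$ count the
non-square $D\lqs X$ with $\varepsilon_D\lqs D^\theta$. He proved that
\begin{equation}\label{hooley}
  E_\theta(X)\asymp X^{1/2}\log^2X
\end{equation}
for $1/2<\theta\lqs1$, with an asymptotic formula, and conjectured the same order
for every $\theta>1/2$. This led him to conjecture that the class numbers up to
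$X$ have a sum of order $X\log^2X$. Fouvry \cite{fou} improved the lower bound
for $\theta\lqs 3/2$. Upper bounds are much harder. Reuss \cite{reu} showed that
$E_\theta(X)=o(X)$ for $\theta<3$, and only recently has Diao \cite{dia} reached
all $\theta$, proving
\begin{equation}\label{diao}
  E_\theta(X)\ll X^{1-c/\theta^2}\qquad(\theta\gqs3).
\end{equation}
The difficulty is easy to see. For each $u$ we must solve $t^2\equiv m \bmod u^2$
with $m$ small. When $\theta$ is large, $t$ is barely larger than the square root
of the modulus, and almost no $u$ contributes at all.

In this paper we overcome this difficulty with $\Z$ replaced by $\F_q[T]$, where
$q$ is a power of an odd prime $p$. Put $|f|=q^{\deg f}$. The analogs of positive
discriminants are the monic polynomials $D$ of even degree $2n$, and there are
$X=q^{2n}$ of them. Let $A(n,R,s)$ be the number of these $D$ for which there
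are coprime monic $t$, $u$ with
\begin{equation}\label{ineq}
  \deg t=R,\qquad \deg(t^2-Du^2)\lqs s .
\end{equation}
If the coefficients of $t^2-Du^2$ were random we would expect
$A(n,R,s)\approx(q-1)q^{n+s}$, whatever the size of $R$.

\begin{theorem}\label{main}
For all integers $1\lqs s<n<R$,
\begin{equation}\label{maineq}
  \bigl|A(n,R,s)-(q-1)q^{n+s}\bigr|\lqs 21^{8R}\,q^{\,n+\frac{p+1}{2p}s+\frac32}.
\end{equation}
In particular, let $\lambda>1$, $\eta>0$ and $q\gqs 21^{96\lambda/\eta}$. Then
for $R\lqs\lambda n$ and $s\gqs\eta n$, with an absolute implied constant,
\begin{equation}\label{maineq2}
  A(n,R,s)=(q-1)q^{n+s}\bigl(1+O(q^{1/2-s/4})\bigr).
\end{equation}
\end{theorem}

The point of \eqref{maineq2} is that $q$ may stay fixed as $n\to\infty$, and that
$\lambda$ is unrestricted. We know of no earlier unconditional asymptotic formula
in this range over any global field.

The case $s=0$ is Pell's equation. For non-square $D$, the {\em regulator} $R(D)$
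is the least degree of a non-constant $t$ for which $t^2-Du^2\in\F_q^*$ can be
solved. Trivially $R(D)\gqs n$.

\begin{theorem}\label{pell}
The number $N(n,R)$ of squarefree monic $D$ of degree $2n$ with $R(D)=R$
satisfies
\begin{equation}\label{pell1}
  N(n,R)\lqs (8R/n)^{2n-2}\,q^{n+1}.
\end{equation}
For $\lambda\gqs1$, the number $S(n,\lambda)$ of all non-square monic $D$ of
degree $2n$ with $R(D)\lqs\lambda n$ satisfies
\begin{equation}\label{pell2}
  (q-1)X^{1/2}\lqs S(n,\lambda)\lqs q\,X^{\frac12+\frac{\log 9\lambda}{\log q}}.
\end{equation}
\end{theorem}

With $\lambda=2\theta$ this may be compared with \eqref{hooley} and \eqref{diao}.
It gives Hooley's exponent, to any desired accuracy, for every $\theta$. Two
limitations should be stated plainly. We prove nothing here about the integers,
since our arguments differentiate polynomials. Also, at $s=0$ we obtain only the
bounds above and not Hooley's power of the logarithm.

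The main topics are as follows.

\vskip 3mm
{\bf Continued fractions at large depth.}
The $2n$ coefficients of $D$ are used up by the convergents of $\sqrt D$ with
denominators of degree about $n/2$. Corollary \ref{gk} shows that the degree of a
partial quotient still has the distribution of a random one, arbitrarily many
times further along the river.

\vskip 3mm
{\bf Moving the roots of $D$.}
Section \ref{move} proves the transversality statement that drives everything.
It comes from differentiating $t^2-Du^2$, as in Abel's work on Pell's equation
and the Mason--Stothers theorem. Over the complex numbers, the polynomials $D$
with a Pell solution of given degree have been much studied; see \cite{bcz, bg}.
They form a manifold of dimension $n+1$, and Bogatyrev and Gendron \cite{bg}
showed that it usually has many components. So the main term in \eqref{maineq}
cannot be expected to persist at $s=0$. In characteristic $p$ we must also
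control a locus coming from $p$th powers.

\vskip 3mm
{\bf From a random deformation back to $\sqrt D$.}
In Section \ref{asym} we perturb the digits of $\sqrt D$ at random, which makes
the count easy. Transversality then shows that the leading cohomology does not
notice the perturbation. The use of vanishing cycles for such a comparison is
due to Katz, in the appendix to \cite{hoo2}, and was applied to spaces of ordered
roots by Sawin \cite{saw}. Detecting weights by a second moment is also a
standard device; see \cite{hoo2, kat}.

\vskip 3mm
{\bf Regulators and class numbers.}
Theorem \ref{pell} needs no cohomology and is proved in Section \ref{reg}. In
Section \ref{class} we deduce that the short rivers contribute $X^{1+\epsilon}$
to the sum of the class numbers, as Hooley's conjecture requires.

\section{Approximations to $\sqrt D$}\label{appr}

\subsection{Setup}
We work over $k=\overline{\F}_q$ and its finite subfields $\F_Q$, with
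$Q=q^\mu$. The degree extends to Laurent series in $1/T$, and $\res$ denotes the
coefficient of $T^{-1}$. Write
\[
  D=T^{2n}+d_1T^{2n-1}+\dots+d_{2n},\qquad
  \sqrt D=T^n+c_1T^{n-1}+c_2T^{n-2}+\cdots .
\]
If $d_i$ is given weight $i$, then $c_j$ is a polynomial in the $d_i$ that is
homogeneous of weight $j$. For $j\lqs 2n$ it equals $d_j/2$ plus a polynomial in
$d_1,\dots,d_{j-1}$. Hence $(c_1,\dots,c_{2n})$ takes each value in $\F_Q^{2n}$
exactly once.

For monic $t$, $u$ with $\deg t=\deg u+n$ we always put
\begin{equation}\label{not}
  \rho:=u\sqrt D-t,\qquad m:=t^2-Du^2,\qquad f:=\frac{t^2}{Du^2}.
\end{equation}
Since $m=-\rho\,(t+u\sqrt D)$,
\begin{equation}\label{degm}
  \deg m=n+\deg(u\rho).
\end{equation}

\begin{adef}
{\rm For $r\gqs0$ and $0\lqs e\lqs n-1$, let $V=V_{r,e}$ be the set of monic $D$
of degree $2n$ for which there are polynomials $t$ and $u\neq0$ with
\begin{equation}\label{vdef}
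  \deg u\lqs r,\qquad \deg(u\sqrt D-t)<-r-e .
\end{equation}
Throughout, $R=r+n$, \ $s=n-1-e$ \ and \ $L=2r+e$.}
\end{adef}

Two solutions of \eqref{vdef} have $\deg(t_1u_2-t_2u_1)<0$, and so the fraction
$t/u$ is unique. Cancelling common factors preserves \eqref{vdef}. Thus each
$D\in V$ has a unique solution with $t$, $u$ coprime and monic, which we call
{\em its pair}. By \eqref{degm} it has $\deg m\lqs s$, and \eqref{ineq} is
solvable exactly when $D\in V$ and its pair has $\deg u=r$. For $r,s\gqs1$ this
means
\begin{equation}\label{diff}
  A(n,R,s)=\#V_{r,e}(\F_q)-\#V_{r-1,e+1}(\F_q).
\end{equation}

\subsection{The Hankel variety}
Attach to $x=(x_1,\dots,x_L)$ the series $\xi=\sum_jx_jT^{-j}$. Let
$Z\subseteq\A^L$ be the set of $x$ for which some $u\neq0$ of degree at most $r$
has
\[
  \res(ug\xi)=0\qquad\text{for all polynomials $g$ with }\deg g<r+e .
\]
This is a rank condition on a Hankel matrix, and so $Z$ is closed. It is stable
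under the scalings $x_j\mapsto\tau^{n+j}x_j$. Adding terms of degree below $-L$
to $\xi$ has no effect on the condition. Therefore
\[
  V=\{D: x(D)\in Z\}\qquad\text{for}\qquad x(D):=(c_{n+1},\dots,c_{n+L}).
\]
The next count is well known \cite{day}.

\begin{lemma}\label{hank}
We have $\#Z(\F_Q)=Q^{L-e}$.
\end{lemma}
\begin{proof}
Give the Laurent series of negative degree Haar measure $1$. Those whose first
$L$ digits lie in $Z$ form a disjoint union of balls. There is one ball, of
measure $Q^{-r-e-\deg u}$, for each reduced fraction $t/u$ with $u$ monic and
$\deg t<\deg u\lqs r$. The number of such fractions with $\deg u=j$ is $1$ for
$j=0$ and $Q^{2j}-Q^{2j-1}$ otherwise. The total measure telescopes to $Q^{-e}$.
\end{proof}

\section{Moving the roots of $D$}\label{move}

\subsection{Regular discriminants}

\begin{adef}
{\rm Call $D\in V$ {\em regular} if its pair has $f'\neq0$, in the notation
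\eqref{not}.}
\end{adef}

A square $D$ has $f=1$ and so is not regular. The next lemma is the key step.

\begin{lemma}\label{key}
Let $D\in V$ be regular, with pair $t$, $u$. Let $v\neq0$ be a polynomial with
$\deg(uv\rho)<0$. Then for some root $\alpha$ of $D$,
\[
  \res\frac{u^2v\sqrt D}{T-\alpha}\neq0 .
\]
\end{lemma}
\begin{proof}
Since $u^2v\sqrt D=tuv+uv\rho$, the residue equals $(tuv)(\alpha)$. Suppose this
is zero at every root. As $D'$ is a sum of terms $D/(T-\alpha)$, we find that $D$
divides $tuvD'$. Hence $D$ divides $vw$, where
\[
  w:=2Dut'-2Dtu'-tuD'=Dtu\cdot f'/f\neq0 .
\]
Expanding shows that $uw=tm'-2mt'$. With \eqref{degm},
\[
  \deg w\lqs n+\deg m-1=2n-1+\deg(u\rho).
\]
So $vw$ is a nonzero multiple of $D$ of degree less than $2n$, which is
impossible.
\end{proof}

We next show that the discriminants that are not regular are few. Put
\begin{equation}\label{db}
  \delta:=2n-e=n+1+s,\qquad \beta:=n+1+\lfloor s/p\rfloor .
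\end{equation}

\begin{lemma}\label{dim}
The variety $V$ has dimension at most $\delta$. Its non-regular points lie in a
closed subset of dimension at most $\beta$.
\end{lemma}
\begin{proof}
The squares form a set of dimension $n$. For any other $D\in V$ the function $f$
is not constant, and we may write $f=(F/G)^{p^j}$ with $(F/G)'\neq0$. Here $F$
and $G$ are coprime and monic, of a common degree $N\lqs2R$. Also $j\gqs1$ when
$D$ is not regular. As $(F-G)^{p^j}$ divides $m\neq 0$, the degree of $F-G$ is at
most $\sigma:=\lfloor s/p^j\rfloor$.

Write $F=ay^2$ and $G=bz^2$, with all factors monic and $a$, $b$ squarefree.
Since $p$ is odd, $D=abh^2$ for a monic $h$. If $\deg ab=2\nu$ then $h$ has
$n-\nu$ free coefficients. There are finitely many choices for all the degrees.
So it is enough to prove that the scheme of monic quadruples $(a,b,y,z)$ of given
degrees with $\deg(F-G)\lqs\sigma$ has a tangent space of dimension at most
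$\nu+\sigma+1$ at our point.

Mark the components of a tangent vector with dots. Then
$\dot F=y(\dot ay+2a\dot y)$, similarly for $\dot G$, and
$\deg(\dot F-\dot G)\lqs\sigma$. The polynomial
\[
  W:=G\dot F-F\dot G=G(\dot F-\dot G)-(F-G)\dot G
\]
has degree at most $N+\sigma$. It is divisible by $yz\gcd(a,y)\gcd(b,z)$, which
has degree $N-\nu+\gamma$, where $\gamma$ is the total degree of the two gcds.
The same two facts hold for the nonzero polynomial $GF'-FG'$, and hence
$\gamma\lqs\nu+\sigma$. So $W$ lies in a vector space of dimension
$\nu+\sigma+1-\gamma$.

If $W=0$ then $F$ divides $\dot F$, which has smaller degree, and so
$\dot F=\dot G=0$. The equation $\dot ay=-2a\dot y$ makes $\dot a$ a multiple of
$a/\gcd(a,y)$ and determines $\dot y$. The same applies to $\dot b$ and $\dot z$.
The tangent vectors with $W=0$ therefore form a space of dimension at most
$\gamma$, as required.
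\end{proof}

\subsection{Vector bundles}
The variety $Z$ is singular. To express that $x(D)$ is transversal to all of its
singularities at once, we use the classical link between Hankel matrices and
bundles on $\PP^1$. Assume $e\gqs1$.

Identify $H^0(\OO(j))$ with the polynomials of degree at most $j$. A point
$x\in\A^L$ gives the functional $g\mapsto\res(g\xi)$ on $H^0(\OO(L-1))$. By Serre
duality this is a class in $H^1(\OO(-L-1))$, that is, an extension
\begin{equation}\label{ext}
  0\longrightarrow\OO(-L-1)\longrightarrow E_x\longrightarrow\OO\longrightarrow0 .
\end{equation}
For $j\lqs L$, the long exact sequence identifies $H^0(E_x(j))$ with the
polynomials $u$ such that
\begin{equation}\label{sect}
  \deg u\lqs j,\qquad \res(ug\xi)=0\quad\text{whenever}\quad\deg g\lqs L-1-j .
\end{equation}
Let $\Bun$ be the stack of rank $2$ bundles on $\PP^1$, which is smooth. Then $Z$
is the preimage of the closed substack $\mathcal Z$ of bundles $E$ with
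$H^0(E(r))\neq0$.

\begin{prop}\label{smooth}
Write $D_\alpha=\prod_{i=1}^{2n}(T-\alpha_i)$. The morphism $\A^{2n}\to\Bun$
given by $\alpha\mapsto E_{x(D_\alpha)}$ is smooth at each $\alpha$ for which
$D_\alpha$ is a regular point of $V$.
\end{prop}
\begin{proof}
Put $D=D_\alpha$ and $E=E_{x(D)}$. We must show that the Kodaira--Spencer map to
$H^1(\End E)$ is onto.

Take $j$ minimal with $H^0(E(j))\neq0$, so that $0\lqs j\lqs r$, and let $u$
correspond to a nonzero section. If $t$ is the polynomial part of $u\sqrt D$ then
\eqref{sect} says
\begin{equation}\label{jrho}
  \deg u\lqs j,\qquad \deg(u\sqrt D-t)\lqs j-L-1 .
\end{equation}
A common factor of $t$ and $u$ would allow a smaller $j$. So, after scaling, this
is the pair of $D$.

By minimality the section defines a subbundle $M\cong\OO(-j)$, and
$E\cong M\oplus E/M$ with $E/M\cong\OO(j-L-1)$. The dual of $H^1(\End E)$ is
therefore
\[
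  H^0\bigl((\End E)(-2)\bigr)=\Hom\bigl(E/M,M(-2)\bigr)
  =\{v:\deg v\lqs L-1-2j\}.
\]
For the family \eqref{ext} over $\A^L$, the Kodaira--Spencer map is induced by
the inclusion of the sheaf of maps $\OO\to\OO(-L-1)$ into $\End E$. Its transpose
sends $v$ to the composite
\[
  \OO(-L-1)\longrightarrow E/M\stackrel{v}{\longrightarrow}M(-2)
  \longrightarrow\OO(-2).
\]
Up to nonzero constants both outer maps are multiplication by $u$, since both
are given by the determinant of $\OO(-L-1)\oplus M\to E$. The composite is thus a
nonzero constant times $u^2v$.

Now $\partial\sqrt D/\partial\alpha_i=-\frac12\sqrt D/(T-\alpha_i)$. Hence $v$
annihilates the tangent space of $\A^{2n}$ exactly when
$\res\bigl(u^2v\sqrt D/(T-\alpha_i)\bigr)=0$ for all $i$. We have
$\deg(uv\rho)\lqs-2$ by \eqref{jrho}, and Lemma \ref{key} forces $v=0$.
\end{proof}

\section{The asymptotic formula}\label{asym}

Recall $\delta$ and $\beta$ from \eqref{db} and set $\omega:=\delta+\beta+1$.
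Most of this section is spent proving the following.

\begin{prop}\label{wts}
There are finitely many complex numbers $\gamma_i$, with
$|\gamma_i|\lqs q^{\omega/2}$, and fixed signs such that
\[
  \#V(\F_{q^\mu})=q^{\mu\delta}+\sum_i\pm\gamma_i^{\,\mu}
  \qquad\text{for all}\quad\mu\gqs1 .
\]
\end{prop}

When $e=0$ we have $V=\A^{2n}$ and there is nothing to prove. So let $e\gqs1$.

\subsection{A random deformation}
Let $B$ be the affine space of tuples $b=(b_1,\dots,b_L)$, where $b_j=0$ for
$j\lqs n$, and $b_j$ is any polynomial of degree at most $1$ in
$d_1,\dots,d_{2n}$ for $j>n$. Define
\[
  V_b:=\{D: x(D)+b(D)\in Z\},
\]
so that $b=0$ gives $V$.

\begin{lemma}\label{var}
The mean of $\bigl(\#V_b(\F_Q)-Q^\delta\bigr)^2$ over $b\in B(\F_Q)$ is at most
$Q^\delta$.
\end{lemma}
\begin{proof}
Choose $D$ and $b$ uniformly at random. The coordinates of $x(D)+b(D)$ with
$j\lqs n$ are among $c_{n+1},\dots,c_{2n}$, and so are jointly uniform. For each
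$D$ the remaining coordinates are also jointly uniform. By Lemma \ref{hank} the
mean of $\#V_b(\F_Q)$ is $Q^{2n-e}$.

The values of a random affine function at two distinct points are independent.
Hence the events $D\in V_b$, for the various $D$, are pairwise independent, and
the variance is at most the mean.
\end{proof}

\subsection{Comparing the fibers}
Fix a prime $\ell\neq p$ and an isomorphism $\Ql\cong\mathbb C$. Let
$\mathcal H^j$ be the $j$th direct image with compact supports of $\Ql$ for the
family $V_b$ over $B$. Its stalks are the groups $H^j_c(V_b,\Ql)$ of the
geometric fibers.

\begin{lemma}\label{lisse}
There is an open set $U\subseteq B$, defined over $\F_q$ and containing $0$, on
which $\mathcal H^j$ is lisse for all $j>\omega$.
\end{lemma}
\begin{proof}
We first compactify. In terms of the roots $\alpha_1,\dots,\alpha_{2n}$, the
$j$th coordinate of $x(D)$ is a form of degree $n+j$, while $b_j(D)$ has degree
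less than $n+j$. Homogenize $b_j$ to degree $n+j$ with a new variable
$\alpha_0$. The result $\tilde b_j$ is divisible by $\alpha_0$. Since $Z$ is
stable under scaling, the condition $x+\tilde b\in Z$ defines a closed set
\[
  Y\subseteq\PP^{2n}\times B .
\]
Its part $Y_\infty$ with $\alpha_0=0$ is the product of a fixed variety with $B$.
Let $\mathcal F$ be the extension by zero of $\Ql$ from $Y-Y_\infty$ to $Y$, and
let $\pi:Y\to B$ be the projection, which is proper. Then $\mathcal H^j$ is the
direct summand of $R^j\pi_*\mathcal F$ fixed by permutations of the roots.

Consider the morphism
\[
  (\A^{2n+1}-\{0\})\times B\longrightarrow\Bun\times B,\qquad
  (\alpha_0,\alpha,b)\longmapsto(E_{x+\tilde b},\,b).
\]
The cone over $Y$ is the preimage of $\mathcal Z\times B$. Take the open part of
this cone where the morphism is smooth, and let $\Omega$ be its image, an open
subset of $Y$. Then $\Omega$ has a smooth cover that is smooth over
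$Z'\times B$, with $Z'$ an atlas of $\mathcal Z$.

By \cite[Th.~finitude, Cor.~2.16]{sga}, the constant sheaf on any product with
$B$ is universally locally acyclic over $B$. This property is local in the smooth
topology, and so it holds for $\Ql$ on $\Omega$. It also holds for $\Ql$ on
$Y_\infty$, and therefore for $\mathcal F$ on $\Omega$.

The fiber of $Y$ at $b=0$ consists of the points $(\alpha_0:\alpha)$ with
$D_\alpha\in V$. By Proposition \ref{smooth}, those with $D_\alpha$ regular lie
in $\Omega$. Lemma \ref{dim} now gives
\begin{equation}\label{fib}
  \dim Y_b\lqs\delta,\qquad \dim(Y-\Omega)_b\lqs\beta
\end{equation}
for $b=0$. As $\pi$ is proper, \eqref{fib} holds on an open neighborhood $U$ of
$0$.

Pull back to the spectrum of any strictly henselian discrete valuation ring
mapping to $U$. The vanishing cycle sheaves $R^i\Phi\mathcal F$ are zero on
$\Omega$, so their supports have dimension at most $\beta$. The support of
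$R^i\Phi\mathcal F$ also has dimension at most $\delta-i$, because nearby cycles
are right exact for the perverse $t$-structure \cite[Prop.~4.4.2]{bbd}. Thus
$H^a$ of the special fiber, with coefficients in $R^i\Phi\mathcal F$, vanishes
unless $a\lqs\beta+\delta-i$. It follows that $R\Phi\mathcal F$ has no
hypercohomology in degrees above $\delta+\beta$. So every specialization map of
$R^j\pi_*\mathcal F$ on $U$ is an isomorphism for $j>\delta+\beta+1$, and these
sheaves are lisse there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wts}]
By Deligne's theorem \cite[Thm.~3.3.1]{del}, $\mathcal H^j$ is mixed of weights
at most $j$. In the Grothendieck group of lisse sheaves on $U$, expand
\[
  \sum_{j>\omega}(-1)^j[\mathcal H^j]-[\Ql(-\delta)]
\]
into irreducible sheaves, each of which is pure. Let $\mathcal G$ be the part
with weights greater than $\omega$. The trace formula gives, for $b\in U(\F_Q)$,
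\begin{equation}\label{trace}
  \#V_b(\F_Q)-Q^\delta
  =\operatorname{tr}(\operatorname{Frob}_{b,Q}\mid\mathcal G)+\sum\pm\gamma ,
\end{equation}
where the last sum has boundedly many Frobenius eigenvalues, all of absolute
value at most $Q^{\omega/2}$. We claim that $\mathcal G=0$. Taking $b=0$ then
proves the proposition.

By Lemma \ref{var} and \eqref{trace}, the trace of $\mathcal G$ has mean square
$O(Q^\omega)$ on $U(\F_Q)$ as $\mu\to\infty$. Suppose $\mathcal G\neq0$, and let
$\sum_am_a[\mathcal G_a]$ be its part of highest weight $i>\omega$, with the
$\mathcal G_a$ irreducible and distinct. Let $M_\mu$ be the mean square of the
absolute value of the trace of this part, divided by $Q^i$. Then $M_\mu\to0$.

On the other hand, purity, the trace formula and Deligne's theorem show that
\[
  M_\mu=\sum_{a,a'}m_am_{a'}\operatorname{tr}\bigl(\operatorname{Frob}_q^\mu
  \mid C_{a,a'}\bigr)+O(Q^{-1/2}),
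\]
where $C_{a,a'}$ is the space of coinvariants of
$\mathcal G_a\otimes\mathcal G_{a'}^\vee$ under the geometric fundamental group.
The eigenvalues on $C_{a,a'}$ have absolute value $1$. The tensor product is
semisimple, and so by Schur's lemma the eigenvalue $1$ occurs once if $a=a'$ and
otherwise not at all. The Ces\`aro means of $M_\mu$ therefore tend to
$\sum_am_a^2>0$, a contradiction.
\end{proof}

\subsection{Completing the proof}
It remains to bound the number of eigenvalues. We use a theorem of Bombieri
\cite[Thm.~1A]{bom}: if a closed subset of $\A^N$ over $\F_q$ is defined by $M$
equations of degree at most $d$, then its zeta function has at most
$(4d+9)^{N+M}$ zeros and poles in total, counted with multiplicity.

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be the variety of $(D,t,u,g,h)$ with $D$, $t$, $u$ monic of degrees $2n$,
$R$, $r$, with $\deg g<r$, $\deg h<R$, and with
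\[
  \deg(t^2-Du^2)\lqs s,\qquad gt+hu=1 .
\]
There are $4R$ unknown coefficients and fewer than $4R$ equations, of degree at
most $3$. The other four polynomials are determined by $D$, and so
$\#W(\F_q)=A(n,R,s)$. By Bombieri's theorem
\begin{equation}\label{seq}
  \#W(\F_{q^\mu})-q^{\mu(n+s+1)}+q^{\mu(n+s)}
\end{equation}
is a signed sum of the $\mu$th powers of at most $21^{8R-1}+2$ numbers.

Now apply \eqref{diff} over $\F_{q^\mu}$, along with Proposition \ref{wts} for
$(r,e)$ and for $(r-1,e+1)$. This shows that \eqref{seq} is also a signed sum of
$\mu$th powers of numbers of absolute value at most $q^{\omega/2}$, where
$\omega\lqs 2n+3+s+s/p$. After cancelling equal terms such a representation is
unique, and setting $\mu=1$ gives \eqref{maineq}.

Under the further hypotheses we have $21^{8R}\lqs q^{s/12}$. Since
$(p+1)/(2p)\lqs2/3$, formula \eqref{maineq2} follows.
\end{proof}

A reduced fraction $t/u$ is a convergent of $\sqrt D$, followed by a partial
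quotient of degree $d\gqs1$, exactly when $\deg(u\rho)=-d$. Taking $s=n-d$ in
\eqref{maineq2} gives the next result.

\begin{cor}\label{gk}
Let $q\gqs21^{96\lambda/\eta}$, $1\lqs r\lqs(\lambda-1)n$ and
$1\lqs d\lqs(1-\eta)n$. Among the monic $D$ of degree $2n$, the proportion for
which $\sqrt D$ has a convergent with denominator of degree $r$, followed by a
partial quotient of degree at least $d$, is
\[
  (1-q^{-1})\,q^{1-d}\bigl(1+O(q^{1/2-\eta n/4})\bigr).
\]
\end{cor}

By the proof of Lemma \ref{hank}, the main term is the exact probability of this
event for a random Laurent series.

\section{Small regulators}\label{reg}

Now take $s=0$, so that $e=n-1$ and $r+e=R-1$. For a monic $u$ of degree $r$,
condition \eqref{vdef} is the system
\begin{equation}\label{sys}
  \res(T^{i-1}u\sqrt D)=0\qquad(1\lqs i\lqs r+e).
\end{equation}
Each equation has degree at most $1$ in the $r$ unknown coefficients of $u$, and
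weight less than $2R$ in the coefficients of $D$.

\begin{lemma}\label{jac}
Let $D\in\F_q[T]$ be squarefree with $R(D)=R$, and let $t$, $u$ be its least
monic solution of $t^2-Du^2\in\F_q^*$. There is a set
$I\subseteq\{1,\dots,2n\}$ of size $e$ such that the Jacobian of \eqref{sys},
with respect to $u$ and the $d_i$ for $i\in I$, is invertible at $(D,u)$.
\end{lemma}
\begin{proof}
Here $f=t^2/(t^2-m)$ with $m$ a nonzero constant. If $f'=0$ then $t'=0$, so that
$t=t_0^p$ and $Du^2=(t_0^2-m^{1/p})^p$. As $D$ is squarefree and $p$ is odd, this
makes $t_0^2-m^{1/p}$ equal to $D$ times a square, against the minimality of $R$.
So $D$ is regular.

A linear combination of the rows of the full Jacobian corresponds to a polynomial
$g$ of degree less than $r+e$. It vanishes on the columns belonging to $u$ when
$\res(g\dot u\sqrt D)=0$ for all $\dot u$ of degree less than $r$. Since
$\deg(\sqrt D-t/u)<-2r-e$, we may replace $\sqrt D$ by $t/u$ here. The condition
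is then that $u$ divides $g$, say $g=uv$ with $\deg v<e$. Consequently these $r$
columns are independent.

For $v\neq0$ we have $\deg(uv\rho)<0$. By Lemma \ref{key} the combination is
nonzero in one of the directions $\dot D=D/(T-\alpha)$. So the full Jacobian has
rank $r+e$, and we may choose $e$ more columns as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pell}]
There are $\binom{2n}{e}$ choices for $I$, and then $q^{n+1}$ choices for the
$d_i$ with $i\notin I$. Fix these, and let $K$ be the number of solutions of
\eqref{sys} over $\F_q$ with invertible Jacobian.

For $i\in I$ substitute $d_i=\phi_i(y_i)$, where $\phi_i\in k[y]$ has degree $i$
and no critical value in $\F_q$. (Add a suitable constant to any polynomial of
degree $i$ with nonzero derivative.) We obtain $K\prod_{i\in I}i\gqs K\cdot e!$
solutions over $k$, all with invertible Jacobian and so isolated. The equations
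now have bidegree at most $(2R,1)$ in $(y,u)$. By B\'ezout's theorem on
$\PP^e\times\PP^r$, see \cite[Sect.~12.2]{ful}, there are at most
$\binom{r+e}{e}(2R)^e$ isolated solutions. With Lemma \ref{jac},
\[
  N(n,R)\lqs\binom{2n}{n-1}\frac{(2R^2)^{n-1}}{(n-1)!^2}\,q^{n+1}.
\]
Use $\binom{2n}{n-1}\lqs4^{n-1}$ and $(n-1)!^2\gqs(n^2/8)^{n-1}$ to get
\eqref{pell1}.

The polynomials $D=t^2-c$, with $t$ monic of degree $n$ and $c\in\F_q^*$, give
the lower bound in \eqref{pell2}. For the upper bound write $D=D_0h^2$ with $D_0$
squarefree of degree $2\nu$, and note that $R(D_0)\lqs R(D)$. Since
$(8\lambda n/\nu)^{2\nu}$ increases with $\nu$ for $\nu\lqs n$,
\[
  S(n,\lambda)\lqs\sum_{\nu=1}^nq^{n-\nu}\cdot\lambda n
  \Bigl(\frac{8\lambda n}{\nu}\Bigr)^{2\nu-2}q^{\nu+1}
  \lqs\frac{n^2}{64}(8\lambda)^{2n}q^{n+1}\lqs(9\lambda)^{2n}q^{n+1}.
\]
This is \eqref{pell2}.
\end{proof}

It also follows from \eqref{pell1} that, for each fixed $q$, all but an
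exponentially small proportion of squarefree $D$ have $R(D)>n\sqrt q/16$.

\section{Class numbers}\label{class}

For squarefree monic $D$ of degree $2n$, let $h(D)$ be the class number of
$\F_q[T][\sqrt D]$. Artin's formula \cite[Thm.~17.8A]{ros} is
\begin{equation}\label{artin}
  h(D)R(D)=\frac{q^n}{q-1}L(1,\chi_D),\qquad
  L(1,\chi_D)=\sum_{\substack{g\text{ monic}\\ \deg g<2n}}
  \Bigl(\frac Dg\Bigr)\frac1{|g|}.
\end{equation}
Clearly $L(1,\chi_D)\lqs2n$. Hoffstein and Rosen \cite{hr} found its mean value,
but we only need
\begin{equation}\label{mean}
  \sum_{D\text{ squarefree}}L(1,\chi_D)\lqs\tfrac32q^{2n}.
\end{equation}
To see this, note that the sum over $g$ in \eqref{artin} is positive for every
monic $D$ of degree $2n$. It is an $L$-value at $1$ when $D$ is not a square, and
has no negative terms otherwise. On summing over all $D$ only the square $g$
survive, and \eqref{mean} follows.

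With $R(D)\gqs n$ we get the trivial bound $\sum_Dh(D)\ll q^{3n-1}/n$, which has
exponent $3/2$ in $X$.

\begin{cor}
Let $n\gqs2$ and $\lambda\gqs1$, and let $D$ run over the squarefree monic
polynomials of degree $2n$. With an absolute implied constant,
\[
  \sum_{R(D)\lqs\lambda n}h(D)\lqs 3X^{1+\frac{\log9\lambda}{\log q}},
  \qquad\qquad
  \sum_Dh(D)\ll\frac{q^{3n-1}}{n}\cdot q^{-\frac{n-1}{2n-1}} .
\]
\end{cor}
\begin{proof}
By \eqref{artin} we have $h(D)\lqs2q^n/(q-1)$, and \eqref{pell2} gives the first
bound.

For the second, put $\kappa=(n-1)/(2n-1)$ and $R_0=nq^\kappa/16$. By \eqref{mean}
the terms with $R(D)>R_0$ contribute $O(q^{3n-1}/R_0)$. By \eqref{pell1} the
others contribute
\[
  \ll nq^{n-1}\sum_{R\lqs R_0}\frac{N(n,R)}R
  \lqs nq^{2n}\Bigl(\frac{8R_0}{n}\Bigr)^{2n-2}=n\,4^{1-n}q^{3n-1-\kappa}.
\]
Both are of the required size.
\end{proof}

\end{document}
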